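\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{remarks}[remark]{Remarks}
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}

\DeclareMathOperator{\id}{id}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}
\newcommand{\bimod}[3]{{}_{#1}{#2}_{#3}}
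\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}

\title{A short proof of the functoriality of the fiber product in the setting of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Timmermann's theorem that the spatial fiber product of $C^*$-algebras is functorial for morphisms and semi-morphisms. Each of the two conditions defining the fiber product is read as a relation in a $C^*$-algebra of $2\times2$ matrices, where it is preserved by a single $*$-homomorphism. The algebras may be degenerate.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background}
The comultiplication of a quantum groupoid takes values in a fiber product $A\ast A$. For von Neumann algebras, this product is due to Sauvageot \cite{sauvageot}. For $C^*$-algebras, it was constructed by Timmermann \cite{fiber} and has been used in \cite{enock,hopf,coactions}.

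Even to write down the coassociativity condition $(\Delta\ast\id)\Delta=(\id\ast\Delta)\Delta$, one has to know that two morphisms $\phi\colon A\to C$ and $\psi\colon B\to D$ induce a morphism $\phi\ast\psi\colon A\ast B\to C\ast D$. This is not automatic, since $A\ast B$ need not be generated by elementary tensors. It is the content of the functoriality theorem \cite[\S3.4, Theorem 3.19]{fiber}, on which the applications rest and which we regard as the main theorem of that article. We reprove it in full as Theorem \ref{theorem:functorial}. The results of \cite{fiber} on universal representations and on von Neumann algebras are separate matters and are not treated here.

\paragraph{Overview}
Let $A$ and $B$ act on $H$ and $K$, respectively. Their fiber product acts on a relative tensor product $H\otimes K$ and is defined by conditions of the form
\[
 x\ket{\gamma}{2}\subseteq[\ket{\gamma}{2}A],\qquad x\ket{\beta}{1}\subseteq[\ket{\beta}{1}B],
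\]
where $\ket{\gamma}{2}$ and $\ket{\beta}{1}$ are spaces of operators from $H$ and $K$, respectively, to $H\otimes K$. It is enough to treat the case $\psi=\id$. The problem is then to construct $(\phi\ast\id)(x)$ and to see that it inherits the first condition.

The proof in \cite[Lemma 3.18]{fiber} has three parts. First, $x$ is placed in a commutant on $H\otimes K$, on which $\phi\ast\id$ can be defined. This uses structural results on induced algebras and fiber products \cite[Lemmas 3.14, 3.16]{fiber}, whose relevant parts are stated for nondegenerate algebras. Second, a linear contraction $j_\phi\colon[\ket{\gamma}{2}A]\to[\ket{\gamma}{2}C]$ is obtained from a norm estimate and a further lemma on morphisms \cite[Lemma 3.4]{fiber}. Third, the two maps are shown to be compatible. The later account \cite[\S2]{coactions} refers back to this argument.

We work on $H\oplus(H\otimes K)$ instead, and construct only one map. It is a $*$-homomorphism which acts as follows:
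\[
 \begin{pmatrix} a&\bra{\eta'}{2}\\ \ket{\eta}{2}&x\end{pmatrix}
 \longmapsto
 \begin{pmatrix} \phi(a)&\bra{\eta'}{2}\\ \ket{\eta}{2}&(\phi\ast\id)(x)\end{pmatrix}.
\]
The first condition is a relation between the entries on the left, so it passes to the entries on the right. The map $j_\phi$, the norm estimate, the compatibility check and the auxiliary lemmas just mentioned are no longer needed, and neither is nondegeneracy.

The definitions, the reduction to one factor and the one-line check of the second condition are Timmermann's. Our only tool, Lemma \ref{lemma:lift} below, is well known. It appears as \cite[Lemma 2.4]{fiber}, and in other forms in the work of Arveson \cite{arveson} and Rieffel \cite{rieffel}; we prove it by the standard reduction to unitaries. The passage to $2\times2$ matrices is the linking algebra device of Brown, Green and Rieffel \cite{bgr}. The closest precursor we know of for its use here is \cite[Lemma 2.1 iv)]{coactions}, which determines the image of the diagonal corner $[\ket{\gamma}{2}A\bra{\gamma}{2}]$.

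\paragraph{Plan}
Section \ref{section:rtp} proves the lifting lemma and recalls the relative tensor product. Section \ref{section:fiber} recalls the fiber product and proves the theorem. So that nothing has to be quoted from \cite{fiber}, we also verify that the objects in the theorem are well defined. A reader who knows them needs only Lemma \ref{lemma:lift} and Subsection \ref{subsection:functorial}.

\paragraph{Preliminaries and notation}
Square brackets stand for norm-closed linear spans, $\cL(X,Y)$ for the bounded operators between Hilbert spaces $X$ and $Y$, and a prime for the commutant. Inner products are linear in the second variable. An operator between two summands of a direct sum of Hilbert spaces is extended by zero to the whole sum, without change of notation. Numbered references to \cite{fiber} follow the arXiv version.

From the theory of $C^*$-algebras, we use that $*$-homomorphisms are contractive and that a unital $C^*$-algebra is spanned by its unitaries.

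\section{The relative tensor product}
\label{section:rtp}

\subsection{A lifting lemma}

\begin{lemma}\label{lemma:lift}
Let $X,Y$ be Hilbert spaces and $I\subseteq\cL(X,Y)$ a subset with $[IX]=Y$.
\begin{enumerate}
\item There is a unique $*$-homomorphism $\rho_I\colon(I^*I)'\to\cL(Y)$ with $\rho_I(z)R=Rz$ for all $z\in(I^*I)'$ and $R\in I$.
\item If $z\in\cL(X)$ and $w\in\cL(Y)$ satisfy $Rz=wR$ and $Rz^*=w^*R$ for all $R\in I$, then $z\in(I^*I)'$ and $\rho_I(z)=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) For a unitary $u\in(I^*I)'$, we have $\langle Ruv|R'uv'\rangle=\langle Rv|R'v'\rangle$ for all $R,R'\in I$ and $v,v'\in X$. So $Rv\mapsto Ruv$ extends to a unitary $\rho_I(u)$ on $Y$. Linear combinations give an operator $\rho_I(z)$ with $\rho_I(z)R=Rz$ for every $z\in(I^*I)'$. This equation determines $\rho_I(z)$, whence $\rho_I$ is a unital homomorphism. It preserves unitaries and therefore adjoints.

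ii) For $R,R'\in I$, we have $R^*R'z=R^*wR'=zR^*R'$, and then $\rho_I(z)R=Rz=wR$.
\end{proof}

\subsection{Modules and bimodules}

A \emph{$C^*$-base} $\fb=(\fK,\fB,\fB^\dag)$ is a pair of commuting nondegenerate $C^*$-algebras $\fB,\fB^\dag$ on a Hilbert space $\fK$. Exchanging the two algebras gives the base $\fb^\dag$. We fix $C^*$-bases $\fa=(\fH,\fA,\fA^\dag)$, $\fb=(\fK,\fB,\fB^\dag)$ and $\fc=(\fL,\fC,\fC^\dag)$.

\begin{definition}
A Hilbert space $H$ and a closed subspace $\beta\subseteq\cL(\fK,H)$ form a \emph{$C^*$-$\fb$-module} $H_\beta$ if
\[
 [\beta\fK]=H,\qquad[\beta\fB]=\beta,\qquad[\beta^*\beta]=\fB.
\]
For two such modules, the sets of \emph{semi-morphisms} and of \emph{morphisms} are
\begin{align*}
 \cL_s(H_\beta,L_\lambda)&=\{S\in\cL(H,L)\mid S\beta\subseteq\lambda\},\\
 \cL(H_\beta,L_\lambda)&=\{S\in\cL(H,L)\mid S\beta\subseteq\lambda,\ S^*\lambda\subseteq\beta\}.
\end{align*}
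\end{definition}

Statements with ``(semi-)'' or an index ``$(s)$'' are to be read in two ways, either with the bracketed part everywhere or with it nowhere.

Lemma \ref{lemma:lift} gives a representation $\rho_\beta$ of $\fB'\supseteq\fB^\dag$ on $H$ such that $\rho_\beta(b)\xi=\xi b$ for $b\in\fB'$ and $\xi\in\beta$. Every $S\in\cL_s(H_\beta,L_\lambda)$ satisfies
\begin{equation}\label{eq:intertwine}
 S\rho_\beta(b)=\rho_\lambda(b)S\qquad(b\in\fB'),
\end{equation}
because both sides, multiplied on the right by $\xi\in\beta$, give $S\xi b$.

\begin{definition}
A $C^*$-$\fa^\dag$-module $H_\alpha$ and a $C^*$-$\fb$-module $H_\beta$ on the same Hilbert space form a \emph{$C^*$-$(\fa^\dag,\fb)$-module} $\bimod{\alpha}{H}{\beta}$ if $[\rho_\alpha(\fA)\beta]=\beta$ and $[\rho_\beta(\fB^\dag)\alpha]=\alpha$. A \emph{(semi-)morphism} of such modules is an operator which is a (semi-)morphism for both structures.
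\end{definition}

\subsection{The relative tensor product of modules and morphisms}

Let $H_\beta$ be a $C^*$-$\fb$-module and $K_\gamma$ a $C^*$-$\fb^\dag$-module. Their \emph{relative tensor product} is the separated completion of the algebraic tensor product of $\beta$, $\fK$ and $\gamma$ for the form
\[
 \langle\xi\otimes\zeta\otimes\eta\,|\,\xi'\otimes\zeta'\otimes\eta'\rangle
 =\langle\zeta|\xi^*\xi'\eta^*\eta'\zeta'\rangle
 =\langle\eta\zeta|\rho_\gamma(\xi^*\xi')\eta'\zeta'\rangle
 =\langle\xi\zeta|\rho_\beta(\eta^*\eta')\xi'\zeta'\rangle .
\]
The form is positive because all matrices $(\rho_\gamma(\xi_i^*\xi_j))_{i,j}$ are. We denote this Hilbert space simply by $H\otimes K$; no other tensor product of Hilbert spaces will occur.

The last two expressions for the form show that each $\xi\in\beta$ and each $\eta\in\gamma$ defines a bounded operator
\[
 \ket{\xi}{1}\colon K\to H\otimes K,\ \ \eta'\zeta\mapsto\xi\otimes\zeta\otimes\eta',
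 \qquad
 \ket{\eta}{2}\colon H\to H\otimes K,\ \ \xi'\zeta\mapsto\xi'\otimes\zeta\otimes\eta,
\]
of norm at most $\|\xi\|$ and $\|\eta\|$, respectively. Writing $\bra{\xi}{1}$, $\bra{\eta}{2}$ for the adjoints, we have
\begin{equation}\label{eq:kets}
 \ket{\xi}{1}\eta=\ket{\eta}{2}\xi,\qquad
 \bra{\xi}{1}\ket{\xi'}{1}=\rho_\gamma(\xi^*\xi'),\qquad
 \bra{\eta}{2}\ket{\eta'}{2}=\rho_\beta(\eta^*\eta').
\end{equation}
Let $\ket{\beta}{1}$ and $\ket{\gamma}{2}$ be the spaces of all these operators. Then $[\ket{\beta}{1}K]=H\otimes K=[\ket{\gamma}{2}H]$.

The flip $\xi\otimes\zeta\otimes\eta\mapsto\eta\otimes\zeta\otimes\xi$ identifies $H\otimes K$ with the product $K\otimes H$ formed over $\fb^\dag$, and exchanges the two kinds of kets. This is the symmetry referred to below.

\begin{lemma}\label{lemma:tensor}
For each $S\in\cL_s(H_\beta,L_\lambda)$, there is an operator $S\otimes1\in\cL(H\otimes K,L\otimes K)$ such that for all $\xi\in\beta$ and $\eta\in\gamma$,
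\[
 (S\otimes1)\ket{\eta}{2}=\ket{\eta}{2}S,\qquad
 \bra{\eta}{2}(S\otimes1)=S\bra{\eta}{2},\qquad
 (S\otimes1)\ket{\xi}{1}=\ket{S\xi}{1}.
\]
\end{lemma}
\begin{proof}
Let $I$ consist of the operators $\ket{\eta}{2}\oplus\ket{\eta}{2}\colon H\oplus L\to(H\otimes K)\oplus(L\otimes K)$, where $\eta\in\gamma$. By \eqref{eq:intertwine} and \eqref{eq:kets}, $S\in(I^*I)'$. The operator $S\otimes1:=\rho_I(S)$ satisfies the first equation. To obtain the second and the third, multiply them on the right by $\ket{\eta'}{2}$ and by $\eta'$, respectively, where $\eta'\in\gamma$, and use \eqref{eq:intertwine} and \eqref{eq:kets} again.
\end{proof}

By symmetry, each $T\in\cL_s(K_\gamma,M_\mu)$ yields an operator $1\otimes T$. Both $(S\otimes1)(1\otimes T)$ and $(1\otimes T)(S\otimes1)$ send $\xi\otimes\zeta\otimes\eta$ to $S\xi\otimes\zeta\otimes T\eta$. We call this operator $S\otimes T$. Thus
\begin{equation}\label{eq:ST}
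 (S\otimes T)\ket{\xi}{1}=\ket{S\xi}{1}T,\qquad(S\otimes T)\ket{\eta}{2}=\ket{T\eta}{2}S.
\end{equation}
If $S$ and $T$ are morphisms, the formula for the inner product gives $(S\otimes T)^*=S^*\otimes T^*$.

Now let $\bimod{\alpha}{H}{\beta}$ be a $C^*$-$(\fa^\dag,\fb)$-module and $\bimod{\gamma}{K}{\delta}$ a $C^*$-$(\fb^\dag,\fc)$-module. Then the spaces
\[
 \alpha\lt\gamma:=[\ket{\gamma}{2}\alpha],\qquad\beta\rt\delta:=[\ket{\beta}{1}\delta]
\]
make $H\otimes K$ a $C^*$-$(\fa^\dag,\fc)$-module. Indeed, $\alpha\lt\gamma$ inherits the first two module axioms from $\alpha$, and the third one reads $[\alpha^*\rho_\beta(\fB^\dag)\alpha]=\fA^\dag$. For $a\in\fA$, the operator $\rho_\alpha(a)$ is a morphism of $H_\beta$, and evaluation on $\ket{\gamma}{2}\alpha\fH$ shows that
\begin{equation}\label{eq:rho}
 \rho_{\alpha\lt\gamma}(a)=\rho_\alpha(a)\otimes1 .
\end{equation}
Hence $[\rho_{\alpha\lt\gamma}(\fA)\ket{\beta}{1}\delta]=[\ket{\rho_\alpha(\fA)\beta}{1}\delta]=\beta\rt\delta$. The remaining conditions follow by symmetry.

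\section{The spatial fiber product}
\label{section:fiber}

\subsection{Represented $C^*$-algebras and their fiber product}

\begin{definition}
A \emph{$C^*$-$\fb$-algebra} $A^\beta_H$ is given by a $C^*$-$\fb$-module $H_\beta$ and a possibly degenerate $C^*$-algebra $A\subseteq\cL(H)$ with $\rho_\beta(\fB^\dag)A\subseteq A$. A $*$-homomorphism $\phi\colon A\to C$ is a \emph{(semi-)morphism} from $A^\beta_H$ to $C^\lambda_L$ if
\[
 \cL^\phi_{(s)}(H_\beta,L_\lambda):=\{S\in\cL_{(s)}(H_\beta,L_\lambda)\mid Sa=\phi(a)S\text{ for all }a\in A\}
\]
satisfies $[\cL^\phi_{(s)}(H_\beta,L_\lambda)\beta]=\lambda$.

A \emph{$C^*$-$(\fa^\dag,\fb)$-algebra} $A^{\alpha,\beta}_H$ is given by a $C^*$-$(\fa^\dag,\fb)$-module $\bimod{\alpha}{H}{\beta}$ and a $C^*$-algebra $A\subseteq\cL(H)$ that contains $\rho_\alpha(\fA)A$ and $\rho_\beta(\fB^\dag)A$. A $*$-homomorphism $\phi\colon A\to C$ is a \emph{(semi-)morphism} from $A^{\alpha,\beta}_H$ to $C^{\kappa,\lambda}_L$ if
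\[
 \cS_\phi:=\cL^\phi_{(s)}(H_\alpha,L_\kappa)\cap\cL^\phi_{(s)}(H_\beta,L_\lambda)
\]
satisfies $[\cS_\phi\alpha]=\kappa$ and $[\cS_\phi\beta]=\lambda$.
\end{definition}

In either reading, a (semi-)morphism from $A^{\alpha,\beta}_H$ to $C^{\kappa,\lambda}_L$ is in particular a semi-morphism from $A^\beta_H$ to $C^\lambda_L$.

\begin{definition}
The \emph{fiber product} $A\ast B$ of a $C^*$-$\fb$-algebra $A^\beta_H$ and a $C^*$-$\fb^\dag$-algebra $B^\gamma_K$ is the set of all $x\in\cL(H\otimes K)$ such that both $x$ and $x^*$ satisfy
\[
 x\ket{\gamma}{2}\subseteq[\ket{\gamma}{2}A],\qquad x\ket{\beta}{1}\subseteq[\ket{\beta}{1}B].
\]
\end{definition}

This set is a $C^*$-algebra, and the flip identifies it with $B\ast A$. For a $C^*$-$(\fa^\dag,\fb)$-algebra $A^{\alpha,\beta}_H$ and a $C^*$-$(\fb^\dag,\fc)$-algebra $B^{\gamma,\delta}_K$, it is a $C^*$-$(\fa^\dag,\fc)$-algebra on $(H\otimes K,\alpha\lt\gamma,\beta\rt\delta)$. To see this, let $a\in\fA$ and $r=\rho_{\alpha\lt\gamma}(a)$. By \eqref{eq:rho} and Lemma \ref{lemma:tensor},
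\[
 r\ket{\eta}{2}=\ket{\eta}{2}\rho_\alpha(a)\quad(\eta\in\gamma),\qquad r\ket{\beta}{1}\subseteq\ket{\beta}{1},
\]
and likewise for $r^*$. Since $\rho_\alpha(\fA)$ multiplies $A$ into itself from either side, $rx$ and $x^*r^*$ satisfy both conditions whenever $x\in A\ast B$. The argument for $\rho_{\beta\rt\delta}(\fC^\dag)$ is symmetric.

\subsection{Functoriality}
\label{subsection:functorial}

\begin{lemma}\label{lemma:leg}
Let $\phi$ be a semi-morphism of $C^*$-$\fb$-algebras from $A^\beta_H$ to $C^\lambda_L$, and let $B^\gamma_K$ be a $C^*$-$\fb^\dag$-algebra. Then there is a $*$-homomorphism $\phi\ast\id\colon A\ast B\to C\ast B$ such that
\[
 (\phi\ast\id)(x)(S\otimes1)=(S\otimes1)x\qquad\text{for all }x\in A\ast B,\ S\in\cS:=\cL^\phi_s(H_\beta,L_\lambda).
\]
\end{lemma}
\begin{proof}
Let $I$ consist of the diagonal operators
\[
 S\oplus(S\otimes1)\colon H\oplus(H\otimes K)\to L\oplus(L\otimes K),\qquad S\in\cS .
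\]
Since $[\cS\beta]=\lambda$, their ranges span a dense subspace, so $\rho_I$ is defined. By the definition of $\cS$ and the first two equations of Lemma \ref{lemma:tensor}, part ii) of Lemma \ref{lemma:lift} applies to each $a\in A$ and each $\ket{\eta}{2}$, $\eta\in\gamma$. These operators therefore lie in $(I^*I)'$, and
\begin{equation}\label{eq:corners}
 \rho_I(a)=\phi(a),\qquad\rho_I(\ket{\eta}{2})=\ket{\eta}{2}.
\end{equation}

Let $x\in A\ast B$. Each $n\in I^*I$ commutes with $\ket{\eta}{2}$ and with $x\ket{\eta}{2}\in[\ket{\gamma}{2}A]$, so
\[
 nx\ket{\eta}{2}=x\ket{\eta}{2}n=xn\ket{\eta}{2}.
\]
Thus $nx$ and $xn$ agree on $H\otimes K$. Both vanish on $H$, as $n$ is diagonal. Hence $x\in(I^*I)'$. The equation defining $y:=\rho_I(x)$ says that $y$ is an operator on the summand $L\otimes K$ and that $y(S\otimes1)=(S\otimes1)x$ for all $S\in\cS$.

As $\rho_I$ is multiplicative and continuous, \eqref{eq:corners} gives
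\[
 y\ket{\gamma}{2}=\rho_I(x\ket{\gamma}{2})\subseteq\rho_I([\ket{\gamma}{2}A])\subseteq[\ket{\gamma}{2}C].
\]
For $S\in\cS$ and $\xi\in\beta$,
\[
 y\ket{S\xi}{1}=(S\otimes1)x\ket{\xi}{1}\in(S\otimes1)[\ket{\beta}{1}B]\subseteq[\ket{\lambda}{1}B],
\]
and so $y\ket{\lambda}{1}\subseteq[\ket{\lambda}{1}B]$. The same applies to $y^*=\rho_I(x^*)$. Thus $y\in C\ast B$, and we take for $\phi\ast\id$ the restriction of $\rho_I$ to $A\ast B$.
\end{proof}

\begin{theorem}[Timmermann]\label{theorem:functorial}
Suppose that $\phi\colon A^{\alpha,\beta}_H\to C^{\kappa,\lambda}_L$ is a (semi-)morphism of $C^*$-$(\fa^\dag,\fb)$-algebras and $\psi\colon B^{\gamma,\delta}_K\to D^{\mu,\nu}_M$ a (semi-)morphism of $C^*$-$(\fb^\dag,\fc)$-algebras. Then there is exactly one (semi-)morphism of $C^*$-$(\fa^\dag,\fc)$-algebras $\phi\ast\psi\colon A\ast B\to C\ast D$ such that
\begin{equation}\label{eq:main}
 (\phi\ast\psi)(x)(S\otimes T)=(S\otimes T)x
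\end{equation}
for all $x\in A\ast B$, $S\in\cL^\phi_{(s)}(H_\beta,L_\lambda)$ and $T\in\cL^\psi_{(s)}(K_\gamma,M_\mu)$.
\end{theorem}
\begin{proof}
Lemma \ref{lemma:leg} and its symmetric version give $*$-homomorphisms
\[
 A\ast B\xrightarrow{\ \phi\ast\id\ }C\ast B\xrightarrow{\ \id\ast\psi\ }C\ast D.
\]
Their composition $\phi\ast\psi$ satisfies \eqref{eq:main} because $S\otimes T=(1\otimes T)(S\otimes1)$. No other map does, because the ranges of the operators $S\otimes T$ span a dense subspace of $L\otimes M$.

It remains to see that $\phi\ast\psi$ is a (semi-)morphism. Let $\cT$ be the set of all $S\otimes T$ with $S\in\cS_\phi$ and $T\in\cS_\psi$. By \eqref{eq:ST},
\[
 [\cT(\alpha\lt\gamma)]=[\ket{\cS_\psi\gamma}{2}\,\cS_\phi\alpha]=\kappa\lt\mu,\qquad
 [\cT(\beta\rt\delta)]=[\ket{\cS_\phi\beta}{1}\,\cS_\psi\delta]=\lambda\rt\nu .
\]
In particular, $\cT$ consists of semi-morphisms of $C^*$-$(\fa^\dag,\fc)$-modules. In the case of morphisms, \eqref{eq:ST} also applies to $(S\otimes T)^*=S^*\otimes T^*$, and $\cT$ consists of morphisms. So $\cT\subseteq\cS_{\phi\ast\psi}$ by \eqref{eq:main}, and the two displayed equations finish the proof.
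\end{proof}

\begin{remarks}
\begin{enumerate}
\item In \cite{fiber}, equation \eqref{eq:main} is required for the operators in a set denoted there by $I_MJ_H+J_LI_K$. These are sums of products $(S\otimes1)(1\otimes T)$ and $(1\otimes T)(S\otimes1)$, with $S,T$ as in the theorem. The two formulations are therefore equivalent.
\item The identities $\id\ast\id=\id$ and $(\phi'\ast\psi')(\phi\ast\psi)=\phi'\phi\ast\psi'\psi$ follow from \eqref{eq:main}. For the second one, both sides are intertwined by the operators $S'S\otimes T'T$, whose ranges span a dense subspace.
\item For $x\in A\ast B$ and $\eta,\eta'\in\gamma$, the operator $\bra{\eta}{2}x\ket{\eta'}{2}$ lies in $[\rho_\beta(\fB^\dag)A]\subseteq A$. Applying $\rho_I$ and \eqref{eq:corners}, we get
\[
 \bra{\eta}{2}(\phi\ast\id)(x)\ket{\eta'}{2}=\phi(\bra{\eta}{2}x\ket{\eta'}{2}).
\]
Hence $\phi\ast\id$ is injective if $\phi$ is, and $\phi\ast\psi$ is injective if $\phi$ and $\psi$ are.
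\end{enumerate}
\end{remarks}

\begin{thebibliography}{9}

\bibitem{arveson}
W.~B. Arveson, Subalgebras of $C^*$-algebras, \emph{Acta Math.} 123 (1969), 141--224.

\bibitem{bgr}
L.~G. Brown, P.~Green and M.~A. Rieffel, Stable isomorphism and strong Morita equivalence of $C^*$-algebras, \emph{Pacific J. Math.} 71 (1977), 349--363.

\bibitem{enock}
M.~Enock, Locally compact quantum groupoids, arXiv:1909.03262.

\bibitem{rieffel}
M.~A. Rieffel, Induced representations of $C^*$-algebras, \emph{Adv. Math.} 13 (1974), 176--257.

\bibitem{sauvageot}
J.-L. Sauvageot, Produits tensoriels de $Z$-modules et applications, in: \emph{Operator algebras and their connections with topology and ergodic theory}, Lecture Notes in Math. 1132, Springer, 1985, 468--485.

\bibitem{fiber}
T.~Timmermann, The relative tensor product and a minimal fiber product in the setting of $C^*$-algebras, \emph{J. Operator Theory} 68 (2012), 365--404; arXiv:0907.4846.

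\bibitem{hopf}
T.~Timmermann, $C^*$-pseudo-multiplicative unitaries and Hopf $C^*$-bimodules, arXiv:0908.1850.

\bibitem{coactions}
T.~Timmermann, Coactions of Hopf $C^*$-bimodules, arXiv:0911.0539.

\end{thebibliography}

\end{document}
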